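\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\title{Seshadri constants and projective space via initial forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Murayama proved that a smooth Fano $n$-fold in positive characteristic is
$\PP^n$ if its anticanonical Seshadri constant at one point is at least $n+1$.
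We give a short proof that constructs the homogeneous coordinates directly,
using Serre vanishing and the local formula for the trace of Frobenius. It needs
no rational curves, jet bundles, or contractions. The method also carries
Zhuang's characterization of $\PP^n$ by moving Seshadri constants over to
positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

On $\PP^n$, the sections of $-mK_{\PP^n}$ are the polynomials of degree at most
$m(n+1)$ in $n$ affine coordinates. They realize every Taylor polynomial of that
degree at the origin, and no nonzero section vanishes there to higher order.

\begin{question}
Can $\PP^n$ be recognized from the behavior of its anticanonical divisor at a
single point?
\end{question}

Seshadri constants make this precise. Let $L$ be an ample divisor on a smooth
projective variety $X$, and let $\mu\colon Y\to X$ be the blowup of a closed
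point $x$, with exceptional divisor $E$. Then
\begin{equation}\label{eq:sesh}
 \varepsilon(L;x):=\sup\{c\ge0\mid \mu^*L-cE\text{ is nef}\}
 =\inf_{C\ni x}\frac{(L\cdot C)}{e(\cO_{C,x})},
\end{equation}
where $C$ runs over integral curves and $e$ denotes multiplicity
\cite[Prop.~5.1.5]{Laz04}. Our purpose is to give a simpler proof of the first
main theorem of Murayama's thesis \cite[Thm.~A]{Mur19}, which also appears in
\cite{Mur18}. Throughout, the ground field $k$ is algebraically closed of
characteristic $p>0$.

\begin{thmA}
Let $X$ be a smooth projective variety of dimension $n$ with $-K_X$ ample.
Suppose that some closed point $x\in X$ satisfies
\[
 (-K_X\cdot C)\ge(n+1)\,e(\cO_{C,x})
\]
for all integral curves $C\ni x$. Then $X\simeq\PP^n$.
\end{thmA}

Like Murayama, we start from his second main theorem \cite[Thm.~B]{Mur19}, for
which we include a one-paragraph proof.

\begin{thmB}
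Let $L$ be an ample divisor on a smooth projective variety $X$ of dimension $n$,
let $x\in X$ be a closed point, and let $\ell\ge0$ be an integer with
$\varepsilon(L;x)>n+\ell$. Then $K_X+L$ separates $\ell$-jets at $x$.
\end{thmB}

In characteristic zero, Theorem A is due to Bauer and Szemberg
\cite[Thm.~1.7]{BS09} and Theorem B to Demailly \cite[Prop.~6.8]{Dem92}.
Musta\c{t}\u{a} and Schwede proved the case $\ell=0$ of Theorem B
\cite[Thm.~3.1]{MS14}. We do not treat the later results of the thesis
(Theorems C--E there).

We know of two earlier proofs of Theorem A. Murayama, following \cite{BS09},
trivializes a jet bundle and deduces that $T_X$ is ample on every rational curve.
The conclusion then comes from Mori's characterization of projective space
\cite{Mor79}, \cite[Thm.~V.3.2]{Kol96}, which rests on bend and break and on the
geometry of families of rational curves. Zhuang \cite[Thm.~1.3]{Zhu17} allows
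singularities and assumes only $\varepsilon(-K_X;x)>n$. He shows that the blowup
is globally $F$-regular and proves a semiampleness statement on it by the methods
of \cite{CTX15}. He then analyzes the resulting contraction as in his work with
Liu \cite{LZ18}.

Our proof replaces these inputs with one calculation on monomials
(Lemma~\ref{lem:trace}). If a section of $-mK_X$ vanished at $x$ to order greater
than $m(n+1)$, the trace of Frobenius would produce a nonconstant regular
function on $X$. Hence a section of the maximal order is determined by its
initial form, and identities among monomials lift to identities among sections.
One such identity yields an $(n+1)$st root of $-K_X$, whose sections are the
homogeneous coordinates. Apart from basic properties of nef and ample divisors,
we use only Serre vanishing and formula \eqref{eq:trace} below.

The same method gives a stronger statement, in which $-K_X$ need not be nef or
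even $\mathbf{Q}$-Cartier.

\begin{thmAp}
Let $X$ be a normal projective variety of dimension $n$. If $-mK_X$ separates
$(mn+1)$-jets at a smooth closed point for some $m\ge1$, then $X\simeq\PP^n$.
\end{thmAp}

The hypothesis says that the moving Seshadri constant of $-K_X$ exceeds $n$.
Zhuang proved this over $\mathbf{C}$ with the minimal model program
\cite[Thm.~1.7]{Zhu18}, and \cite[Rem.~3.2.3]{Mur19} records the restriction on
the characteristic. To our knowledge, Theorem A$'$ is new in positive
characteristic.

Several of our ingredients have precedents. Passing from asymptotic to effective
jet separation by the trace is the method of \cite{MS14,Mur18}, and our proof of
Theorem B is a shortened form of the one in \cite[\S2.4.1]{Mur19}. Zhuang also
combines the trace with restriction to $E$ \cite[\S2.2]{Zhu17}. Our bound on
vanishing orders is a counterpart of the equality $(-K_X)^n=(n+1)^n$, which
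\cite[\S1]{BS09} obtains from Kawamata--Viehweg vanishing, and the rationality
argument in \S\ref{s:general} is adapted from \cite[Cor.~1.3]{BS09}. Reading jet
separation from leading monomials is familiar from infinitesimal
Newton--Okounkov bodies \cite{KL17}. The new points are the derivation of the
order bound from the trace and the construction of the coordinates from that
bound.

\subsection{Outline}
In \S\ref{s:trace} we compute the effect of the trace on initial forms and prove
Theorem B. Theorem A is proved in \S\ref{s:char}. The last section proves
Theorem A$'$ and is not needed for the other two results.

\subsection{Notation and conventions}
From now on, $X$ is a normal projective variety of dimension $n\ge1$ with smooth
locus $U$, and $x\in U$ is a closed point. Divisors are integral Weil divisors.
We write $K=K_X$ and $H^0(D)=H^0(X,\cO_X(D))=H^0(U,\cO_U(D))$. For Theorems A
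and B one may take $X=U$ everywhere.

Fix local coordinates $t_1,\dots,t_n$ at $x$. We use multi-index notation, with
$\one=(1,\dots,1)$. After trivializing $\cO_X(D)$ near $x$, a nonzero section
$s\in H^0(D)$ becomes a power series in $t$. Its lowest nonzero homogeneous part
is the \emph{initial form} $\ini(s)$, whose degree is $\ord(s)$. We regard
initial forms up to nonzero scalars. They are then independent of the
trivialization, and $\ini(ss')=\ini(s)\ini(s')$.

We say that $D$ is \emph{full in degree $\ell$} if every monomial of degree
$\ell$ is the initial form of a section of $D$. By filtering
$\cO_{X,x}/\mathfrak m_x^{\ell+1}$ by degree, one sees that $D$ separates
$\ell$-jets at $x$ if and only if it is full in degrees $0,1,\dots,\ell$. All
jets are taken at $x$.

\section{Initial forms and the trace of Frobenius}\label{s:trace}

\subsection{A lemma on monomials}
Let $q=p^e$. On $U$ there is an $\cO_U$-linear trace map
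$\Tr\colon F^e_*\omega_U\to\omega_U$, the iterated Cartier operator. By
\cite[Lem.~1.3.6]{BK05}, it is given on expansions at $x$ by
\begin{equation}\label{eq:trace}
 \sum_b c_b\,t^b\,dt\longmapsto\sum_a c_{qa+(q-1)\one}^{1/q}\,t^a\,dt,
 \qquad dt=dt_1\wedge\dots\wedge dt_n.
\end{equation}
Twisting by $\cO_U(D-K)$ gives an additive map
\[
 \Tr\colon H^0\bigl(qD-(q-1)K\bigr)\longrightarrow H^0(D).
\]
It is given by the same formula, if we use a local generator of $\cO_U(D-K)$ on
the right and its $q$th power on the left.

\begin{lemma}\label{lem:trace}
Let $D$ and $G$ be divisors, let $\ell\ge0$, and let $q$ be a power of $p$. Let
$s\in H^0(G)$ be a nonzero section whose initial form has degree less than $q$ in
each variable. If
\[
 qD-(q-1)K-G\quad\text{is full in degree}\quad q\ell+n(q-1)-\ord(s),
\]
then $D$ is full in degree $\ell$.
\end{lemma}

\begin{proof}
Fix a monomial $t^a$ of degree $\ell$ and a monomial $t^b$ occurring in
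$\ini(s)$. The vector $qa+(q-1)\one-b$ has nonnegative entries, so by hypothesis
there is a section $u$ of $qD-(q-1)K-G$ with
\[
 \ini(u)=t^{qa+(q-1)\one-b}.
\]
The exponents occurring in $\ini(su)$ are $qa+(q-1)\one+(b'-b)$, where $t^{b'}$
occurs in $\ini(s)$. The entries of $b'-b$ have absolute value less than $q$, so
only the term with $b'=b$ survives in \eqref{eq:trace}. It maps to a nonzero
multiple of $t^a$. The terms of $su$ of degree greater than $q\ell+n(q-1)$
contribute only in degrees greater than $\ell$. Thus $\ini(\Tr(su))=t^a$.
\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}
The hypothesis persists when $\ell$ is decreased, so it is enough to show that
$K+L$ is full in degree $\ell$. The divisor $M=\mu^*L-(n+\ell)E$ is ample,
because it lies strictly between an ample class $\mu^*L-\delta E$, with
$0<\delta\ll1$, and the nef class $\mu^*L-\varepsilon(L;x)E$. By Serre vanishing,
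$H^1(Y,\cO_Y(K_Y+qM))=0$ for a large power $q$ of $p$. Put $N=q\ell+n(q-1)$.
Since $K_Y=\mu^*K+(n-1)E$, we have
\[
 K_Y+qM=\mu^*(K+qL)-(N+1)E.
\]
Hence the restriction map
\[
 H^0\bigl(Y,\cO_Y(\mu^*(K+qL)-NE)\bigr)\longrightarrow H^0\bigl(E,\cO_E(N)\bigr)
\]
is surjective. It sends a section of $K+qL$ of order at least $N$ to its part of
degree $N$, so $K+qL$ is full in degree $N$. Now apply Lemma~\ref{lem:trace} with
$D=K+L$, $G=0$, and $s=1$.
\end{proof}

\section{Characterizing projective space}\label{s:char}

\subsection{Constructing homogeneous coordinates}
For Theorem A, the following lemma will be used with $A=-K$ and $d=n+1$.

\begin{lemma}\label{lem:coord}
Assume $n\ge2$. Let $A$ be a divisor and $d\ge1$ an integer such that
\begin{enumerate}
\item[(a)] $A$ separates $d$-jets;
\item[(b)] $\ord(s)\le jd$ for every $j\ge1$ and every nonzero $s\in H^0(jA)$;
\item[(c)] $-(p-1)K$ separates $n(p-1)$-jets.
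\end{enumerate}
Then there are effective divisors $H$ and $Z$ with $A\sim dH+Z$, a section
$\sigma\in H^0(Z)$ with divisor $Z$, and sections $h_0,\dots,h_n\in H^0(H)$ with
initial forms $1,t_1,\dots,t_n$, such that for every $j\ge1$ the map
\begin{equation}\label{eq:coord}
 k[y_0,\dots,y_n]_{jd}\longrightarrow H^0(jA),\qquad
 w\longmapsto\sigma^j\,w(h_0,\dots,h_n)
\end{equation}
on forms of degree $jd$ is bijective.
\end{lemma}

\begin{proof}
By (a), we can choose sections $f_1,\dots,f_n$ and $g_2,\dots,g_n$ of $A$ with
\[
 \ini(f_i)=t_i^d,\qquad \ini(g_i)=t_1^{d-1}t_i.
\]
For $i\ge2$, the sections $g_i^d$ and $f_1^{d-1}f_i$ of $dA$ have the same
initial form, of degree $d^2$. After rescaling $f_i$, their difference vanishes
to order greater than $d^2$, so it is zero by (b). Thus
\begin{equation}\label{eq:root}
 (g_i/f_1)^d=f_i/f_1 .
\end{equation}

Write the zero divisor of $f_1$ as $dH+Z$, where
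$H=\lfloor\frac1d\dv(f_1)\rfloor$. Correspondingly $f_1=\sigma h_1^d$, where
$\sigma$ and $h_1$ have divisors $Z$ and $H$. By \eqref{eq:root}, we have
$\dv(g_i/f_1)+\frac1d\dv(f_1)\ge0$, and rounding down gives
$\dv(g_i/f_1)+H\ge0$. Hence $h_i:=(g_i/f_1)h_1$ is a regular section of $H$, and
\[
 f_i=\sigma h_i^d\qquad(1\le i\le n).
\]
The form $\ini(\sigma)$ divides both $t_1^d$ and $t_2^d$. Therefore
$\ini(\sigma)=1$ and $\ini(h_i)=t_i$.

To find $h_0$, apply Lemma~\ref{lem:trace} with
\[
 q=p,\qquad D=H,\qquad G=pH,\qquad s=h_1^{p-1}h_2,\qquad \ell=0.
\]
The lemma requires $-(p-1)K$ to be full in degree $n(p-1)-p\ge0$, which holds by
(c). We obtain $h_0\in H^0(H)$ with $\ini(h_0)=1$.

Finally, under \eqref{eq:coord} the monomials of degree $jd$ go to sections whose
initial forms are the monomials in $t$ of degree at most $jd$, each occurring
once. The $jd$-jets of these sections therefore form a basis of the space of
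$jd$-jets. By (b), a section of $jA$ is determined by its $jd$-jet, so the
sections form a basis of $H^0(jA)$.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}
If $n=1$, then $X$ has genus zero. Assume $n\ge2$ and put $L=-K$. By
\eqref{eq:sesh}, we have $\varepsilon(L;x)\ge n+1$.

\step{1}{For every $m\ge0$, the divisor $mL$ separates $m(n+1)$-jets.}
We have $mL=K+(m+1)L$ and
$\varepsilon((m+1)L;x)\ge(m+1)(n+1)>n+m(n+1)$, so Theorem B applies.

\step{2}{For every $m\ge1$, nonzero sections of $mL$ have order at most $m(n+1)$.}
Suppose that $s\in H^0(mL)$ has order $r>m(n+1)$, and choose a power $q>r$ of
$p$. Since
\[
 q+n(q-1)-r\le(q-1-m)(n+1),
\]
Step 1 shows that $(q-1-m)L$ is full in degree $q+n(q-1)-r$.
Lemma~\ref{lem:trace}, with $D=0$, $G=mL$, and $\ell=1$, now gives a global
regular function with initial form $t_1$. This contradicts $H^0(X,\cO_X)=k$.

\step{3}{Construction of the isomorphism.}
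By Steps 1 and 2, Lemma~\ref{lem:coord} applies with $A=L$ and $d=n+1$. Choose
$j$ such that $jL$ is very ample. As $|jL|$ has no base points, the bijection
\eqref{eq:coord} shows that $\sigma$ has no zeros and that $h_0,\dots,h_n$ have
no common zero. It also shows that the embedding defined by $|jL|$ is the
morphism
\[
 \varphi=(h_0:\dots:h_n)\colon X\longrightarrow\PP^n
\]
followed by the $jd$th Veronese embedding. Thus $\varphi$ is a closed immersion.
Since $\dim X=n$, it is an isomorphism.
\end{proof}

\section{A generalization of Theorem A}\label{s:general}

Without ampleness, we use the following form of Kodaira's lemma to find sections.

\begin{lemma}\label{lem:big}
If $A$ separates $1$-jets and $G$ is any divisor, then $H^0(G+iA)\ne0$ for some
$i\ge1$.
\end{lemma}

\begin{proof}
Choose $z_0,\dots,z_n\in H^0(A)$ with initial forms $1,t_1,\dots,t_n$. Monomials
of a given degree in the $z_i$ have distinct monomials as initial forms, so
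$w(z)\ne0$ for every nonzero form $w$. A prime divisor has dimension $n-1$, so
the restrictions of the $z_i$ to it satisfy a nontrivial homogeneous relation.
Thus some $w(z)\neq0$ vanishes along it. A product of such sections vanishes
along the negative part of $G$ with the required multiplicities.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
If $n=1$, then $\deg K<0$ and $X\simeq\PP^1$. Assume $n\ge2$, put $L=-K$, and set
\[
 \varepsilon=\sup\{\ell/m\mid m\ge1\text{ and $mL$ separates $\ell$-jets}\}.
\]
By hypothesis $\varepsilon>n$. It is finite, since the multiplicity of a member
of $|mL|$ is at most its degree in a fixed projective embedding of $X$.

\step{1}{If $m,\ell\ge0$ and $n+\ell<(m+1)\varepsilon$, then $mL$ separates
$\ell$-jets.}
It suffices to prove fullness in degree $\ell$. Choose $a,b\ge1$ such that $aL$
separates $b$-jets and $(m+1)b/a>n+\ell$. Taking products of sections, we see
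that $jaL$ separates $jb$-jets for all $j\ge1$. By Lemma~\ref{lem:big}, in each
residue class modulo $a$ we can fix an integer $c$ and a nonzero section
$s_c\in H^0(cL)$.

For a large power $q$ of $p$, write $q(m+1)-1=c+ja$, with $c$ one of these
finitely many integers. Then $q>\ord(s_c)$ and
\[
 jb=q(m+1)b/a+O(1)\ge q\ell+n(q-1).
\]
Lemma~\ref{lem:trace} therefore applies with $D=mL$, $G=cL$, and $s=s_c$.

\step{2}{Lemma~\ref{lem:coord} applies to a multiple of $L$.}
If $\varepsilon$ were irrational, its positive multiples would be dense modulo
$1$, and there would be integers $m,\ell\ge1$ with
$m\varepsilon<\ell<m\varepsilon+(\varepsilon-n)$. Step 1 would then contradict
the definition of $\varepsilon$. So we can fix an integer $\nu\ge2$ such that
$d=\nu\varepsilon$ is an integer. Put $A=\nu L$. Conditions (a) and (c) follow
from Step 1 and $\varepsilon>n$.

For (b), suppose that $m\ge1$ and that $s\in H^0(mL)$ has order $r>m\varepsilon$.
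Let $q>r$ be a power of $p$. Since $qd-r<(q\nu-m)\varepsilon$, Step 1 shows that
$(q\nu-1-m)L$ is full in degree $qd-n-r$. By Lemma~\ref{lem:trace} with $G=mL$,
the divisor $D=(\nu-1)L$ is full in degree $d-n$. It is full in all lower degrees
by Step 1, so it separates $(d-n)$-jets. This is impossible, because
$d-n>(\nu-1)\varepsilon$.

\medskip
Let $H$, $Z$, $\sigma$, and $h=(h_0,\dots,h_n)$ be given by
Lemma~\ref{lem:coord}, and let $\varphi\colon X\dashrightarrow\PP^n$ be the map
defined by $h$. By Lemma~\ref{lem:big}, every rational function on $X$ is a
quotient of two sections of a multiple of $A$. Hence $\varphi$ is birational by
\eqref{eq:coord}. The Jacobian
\[
 \sum_{i=0}^n(-1)^i\,h_i\,dh_0\wedge\dots\wedge\widehat{dh_i}\wedge\dots\wedge dh_n
\]
is a section of $K+(n+1)H$ that does not vanish at $x$. Denote its divisor by
$R$. A point of $U$ lies outside $R$ exactly when some $h_i$ is nonzero there and
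$\varphi$ is \'etale there.

\step{3}{We have $R=0$.}
From $(n+1)H\sim L+R$ and $\nu L\sim dH+Z$, we get
\[
 cH\sim Z+\nu R,\qquad c=\nu(n+1)-d.
\]
If $c\le0$, then $Z+\nu R-cH$ is effective and linearly trivial, so $R=0$.
Suppose instead that $c>0$. Take a section of $cdH$ with divisor $d(Z+\nu R)$.
Multiplying it by $\sigma^c$ and using \eqref{eq:coord}, we see that it equals
$w(h)$ for a form $w$ of degree $cd>0$.

Let $P$ be a component of $R$. Either all the $h_i$ vanish on $P$, or $\varphi$
maps $P$ into a subset of codimension at least two. Indeed, a birational map of
normal varieties is a local isomorphism at the generic point of any divisor that
dominates a divisor. We can therefore choose a form $v$, coprime to $w$ and of
positive degree divisible by $d$, such that $v(h)$ vanishes on every component of
$R$. For $N\gg0$, define $j$ by $jd=N\deg v-cd$. Then
$\sigma^jv(h)^N/w(h)$ is a regular section of $jA$, since its divisor is
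\[
 jZ+N\dv(v(h))-d(Z+\nu R)\ge0.
\]
By \eqref{eq:coord}, the form $w$ divides $v^N$, a contradiction.

\step{4}{Conclusion.}
By Step 3, $\varphi\colon U\to\PP^n$ is an \'etale birational morphism, hence an
open immersion by Zariski's main theorem. Its complement contains no
hypersurface, for otherwise $U$ would be quasi-affine, whereas $H^0(U,\cO_U)=k$.
Thus $U$ has complement of codimension at least two in both $X$ and $\PP^n$. An
ample line bundle on $X$ consequently agrees on $U$ with some $\cO_{\PP^n}(i)$,
and the two bundles have the same section ring. In particular $i>0$, and taking
$\operatorname{Proj}$ gives $X\simeq\PP^n$.
\end{proof}

\begin{remark}
The bound in Theorem A$'$ is sharp. On a smooth quadric of dimension $n\ge2$, the
divisor $-mK$ is $mn$ times the hyperplane class, so it separates $mn$-jets.
\end{remark}

\begin{thebibliography}{Dem92}

\bibitem[BK05]{BK05}
M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and
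representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[BS09]{BS09}
Th. Bauer and T. Szemberg, \emph{Seshadri constants and the generation of jets},
J. Pure Appl. Algebra 213 (2009); arXiv:0902.2863.

\bibitem[CTX15]{CTX15}
P. Cascini, H. Tanaka, and C. Xu, \emph{On base point freeness in positive
characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 48 (2015).

\bibitem[Dem92]{Dem92}
J.-P. Demailly, \emph{Singular Hermitian metrics on positive line bundles},
Lecture Notes in Math. 1507, Springer, 1992, 87--104.

\bibitem[KL17]{KL17}
A. K\"uronya and V. Lozovanu, \emph{Infinitesimal Newton--Okounkov bodies and jet
separation}, Duke Math. J. 166 (2017); arXiv:1507.04339.

\bibitem[Kol96]{Kol96}
J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Laz04]{Laz04}
R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LZ18]{LZ18}
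Y. Liu and Z. Zhuang, \emph{Characterization of projective spaces by Seshadri
constants}, Math. Z. 289 (2018); arXiv:1607.05743.

\bibitem[Mor79]{Mor79}
S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math.
(2) 110 (1979), 593--606.

\bibitem[MS14]{MS14}
M. Musta\c{t}\u{a} and K. Schwede, \emph{A Frobenius variant of Seshadri
constants}, Math. Ann. 358 (2014); arXiv:1203.1081.

\bibitem[Mur18]{Mur18}
T. Murayama, \emph{Frobenius--Seshadri constants and characterizations of
projective space}, Math. Res. Lett. 25 (2018); arXiv:1701.00511.

\bibitem[Mur19]{Mur19}
T. Murayama, \emph{Seshadri constants and Fujita's conjecture via positive
characteristic methods}, Ph.D. thesis, University of Michigan, 2019;
arXiv:1905.03839.

\bibitem[Zhu17]{Zhu17}
Z. Zhuang, \emph{Fano varieties with large Seshadri constants in positive
characteristic}, arXiv:1707.02682.

\bibitem[Zhu18]{Zhu18}
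Z. Zhuang, \emph{Fano varieties with large Seshadri constants}, Adv. Math. 340
(2018); arXiv:1707.02017.

\end{thebibliography}

\end{document}
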